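\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Gbar}{\overline{\Gamma}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gbar}{\overline{\mathfrak{g}}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{{\rm N}}
\newcommand{\Sel}{{\rm Sel}}
\newcommand{\new}{\text{-new}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\vspace{3mm}}

\begin{document}

\title{Finite Selmer Groups with One or Two Auxiliary Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

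Let
$$\rhobar:{\rm Gal}(\overline{\Q}/\Q)\rightarrow GL_2(k)$$
be a continuous representation, odd or even, over a finite field of
characteristic $p\geq 7$, whose image contains $SL_2(k)$. Under a
hypothesis at $p$, Ramakrishna ([R1], [R2]) lifted $\rhobar$ to the Witt
ring $W=W(k)$ by allowing ramification at an auxiliary set of primes, chosen
so that a certain deformation ring is $W$. Khare and Ramakrishna showed
in Theorems 3 and 4 of [KR] that the lift can be made to ramify at every
prime of the set, and that its Selmer group is then finite. If $n$ is the
dimension of the mod $p$ Selmer group, their construction uses between $n$
and $2n$ primes.

We determine the least size of such a set. Our main purpose, however, is to
show that for the existence of a lift with finite Selmer group the
dependence on $n$ is unnecessary. {\em Two} new primes are enough for a lift
to $W$, and {\em one} is enough for a lift to a finite extension of $W$. The
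second statement needs no hypothesis at $p$.

The proofs are the same for other groups and fields, so we work in the
following setting. Let $K$ be a number field with absolute Galois group
$\Gamma_K$ and decomposition groups $\Gamma_v$. Let $\varepsilon$ and $\chi$
be the $p$-adic and mod $p$ cyclotomic characters. Let $G$ be a split simple
adjoint group over $W$, with split maximal torus $H$ and Lie algebra $\g$,
and put $\gbar=\g\otimes k$. We fix a continuous
$\rhobar:\Gamma_K\rightarrow G(k)$ whose image $\Gbar$ is large in the
following sense.
\begin{itemize}
\item[(H1)] $\gbar$ is an irreducible $\F_p[\Gbar]$-module with endomorphism
ring $k$.
\item[(H2)] $H^1(\Gbar,\gbar)=0$, and the inclusion $\Gbar\subset G(k)$ does
not lift to $G(W/p^2)$.
\item[(H3)] There are $g_0\in H(k)\cap[\Gbar,\Gbar]$ and a root $\alpha$
such that no root takes the value $1$ at $g_0$, no other root takes the
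value $\alpha(g_0)$, and $\alpha(g_0)\in\chi(\ker\rhobar)$.
\end{itemize}
These hold for the projectivisation of the representation in the first
paragraph, and deforming it is the same as deforming that representation
with fixed determinant. See Section \ref{hyp} for this and for other groups.

Coefficient rings $A$ are complete Noetherian local $W$-algebras with
residue field $k$, and $\widehat G(A)=\ker(G(A)\rightarrow G(k))$. The letter
$\OO$ stands for the integers of a finite extension of $W[1/p]$. Let $S$ be a
finite set of places containing those above $p\infty$ and those where
$\rhobar$ ramifies.

\begin{definition}
A deformation problem $\D$ consists, for each $v\in S$, of a
$\widehat G$-stable subfunctor $\D_v$ of the functor of lifts of
$\rhobar|_{\Gamma_v}$. We require $\D_v$ to be represented by a reduced,
$p$-torsion free quotient $R_v$ of the universal lifting ring, of pure
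dimension $1+d_v$, and we impose the balancing condition
$$\sum_{v\in S}d_v=|S|\dim G.$$
We call $\D$ smooth if every $R_v$ is a power series ring over $W$. A lift
of $\rhobar$ has type $\D$ if it is unramified outside $S$ and satisfies
all the $\D_v$.
\end{definition}

The minimal conditions of [KR] form a smooth problem. Let $R_S$ be the
universal ring for deformations of type $\D$. For smooth $\D$, let $n$ be the
dimension of the tangent space of $R_S/p$. If $Q$ is a finite set of primes
outside $S$, let $R_{S\cup Q}$ be the ring obtained by allowing arbitrary
ramification at $Q$. Following [KR], the {\em Selmer group} of the lift
given by a point $R_{S\cup Q}\rightarrow\OO$ is the cotangent module
$\Omega_{R_{S\cup Q}/W}\otimes\OO$, differentials being continuous. When
$\OO=W$ this is $\wp/\wp^2$, where $\wp$ is the kernel of the point.

\begin{definition}
A prime $q\notin S$ is nice if, for some Frobenius element $\sigma_q$, the
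element $\rhobar(\sigma_q)$ lies in $H(k)$, no root takes the value $1$ on
it, and exactly one root takes the value $\Nm q$. A lift $\rho$ is special
at $q$ if this root takes the value $\Nm q$ on $\rho(\sigma_q)$, once that
element is conjugated into $H$ by $\widehat G$.

For a set $Q$ of nice primes, $R^{Q\new}$ is the quotient of $R_{S\cup Q}$
classifying deformations special at $Q$. We call $Q$ auxiliary if
$R^{Q\new}=W$, and then write $\rho^Q$ for the corresponding deformation.
It is a ramified auxiliary set if $\rho^Q$ ramifies at every prime of $Q$.
\end{definition}

Our first theorem is the sharp form of Theorem 3 of [KR]. If $n=0$ the empty
set is a ramified auxiliary set, so we exclude this case.

\begin{theorem}\label{sharp}
Suppose $\D$ is smooth and $n\geq 1$.
\newline\noindent
1) Let $\rho_m$ be a lift of type $\D$ to $W/p^m$, where $m\geq1$. Consider
the auxiliary sets $Q$ such that $\rho^Q$ lifts $\rho_m$ and $\rho^Q$ mod
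$p^{m+1}$ ramifies at every prime of $Q$. Their least cardinality is $n+1$ if
$\rho_m$ has a lift of type $\D$ to $W/p^{m+1}$, and is $n$ otherwise.
\newline\noindent
2) The least cardinality of a ramified auxiliary set is $n+1$ if $R_S$ is a
power series ring over $W$, and is $n$ otherwise.
\end{theorem}

To use fewer than $n$ primes we ask only that $W$ be a component of
$R^{Q\new}$. The next two theorems are the main results of the paper.

\begin{theorem}\label{two}
Suppose $\D$ is smooth, and let $\rho_m$ be a lift of type $\D$ to $W/p^m$,
for instance $\rho_1=\rhobar$. There are a set $Q$ of at most two nice primes
and a lift $\rho:\Gamma_K\rightarrow G(W)$ of $\rho_m$ such that $\rho$
satisfies the conditions $\D_v$, is special and ramified at each prime of
$Q$, is unramified outside $S\cup Q$, and has finite Selmer group. In
particular $W$ is an irreducible component of $R_{S\cup Q}$.
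\end{theorem}

\begin{theorem}\label{one}
Let $\D$ be any deformation problem, smooth or not. For every prime $q$ in a
set of positive density there is a lift $\rho:\Gamma_K\rightarrow G(\OO)$ of
$\rhobar$, for some $\OO$, such that $\rho$ satisfies the conditions $\D_v$,
is unramified outside $S\cup\{q\}$, and has finite Selmer group. The image of
inertia at $q$ is finite and nontrivial.
\end{theorem}

\noindent{\bf Remarks:}
\newline\noindent
1) Patrikis [Pa] extended the theorem of [KR] to general groups.
Fakhruddin, Khare and Ramakrishna [FKR] found ramified auxiliary sets of size
$n+1$ or $n+3$ whose primes first ramify modulo a common power of $p$. Their
sets also carry level lowering congruences, which we do not consider. Theorem
\ref{sharp} prescribes the power of $p$ and gives the exact minimum. In the
setting of [KR] the finiteness conjecture made there would rule out the
power series case.
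\newline\noindent
2) Lifts are now known to exist under much weaker hypotheses on the image:
see [FKP], its complement [N] on ramification and Selmer groups, and [Li]. To
our knowledge none of these results bounds the number of new primes
independently of $\rhobar$. The method of [KLR] also works with one or two
primes at a time, but it needs new primes for each power of $p$.
\newline\noindent
3) Where potential automorphy is available one obtains lifts to some $\OO$
with no new primes ([KW], [EGPZ]). Theorem \ref{one} is of interest outside
that range, for instance for even representations and exceptional groups.
Automorphic methods do not control $\OO$, and Theorem \ref{two} appears to be
new for odd two dimensional representations as well.
\newline\noindent
4) Unless $R_S$ is a power series ring, some $\rho_m$ has no lift of type $\D$
to $W$. So the best possible bound in Theorem \ref{two} is one or two. We
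have not been able to decide which; see Section \ref{open}.

\vspace{3mm}

The earlier arguments choose a new prime for its effect on a tangent space.
We choose it for its effect on the equations of $R_S$. If these are
$f_1=\dots=f_n=0$, then allowing ramification at $q$ adds a variable $x$,
measuring the ramification, and changes the equations to $f_i=xb_i$. In
Proposition \ref{key} we show that the Chebotarev theorem lets us prescribe
all the power series $b_i|_{x=0}$ at once, to any finite precision. Theorems
\ref{two} and \ref{one} then follow by commutative algebra.

\section{Auxiliary primes}

By a Chebotarev set we mean the set of all but finitely many primes with a
given Frobenius class in some finite Galois extension of $K$. Each prime
comes with a suitable choice of decomposition group. We write $\tau_q$ for a
generator of the $\Z_p$-quotient of inertia at $q$. For an ideal $J\subset A$
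of square zero, $\exp$ denotes the isomorphism of $\g\otimes J$ with
$\ker(G(A)\rightarrow G(A/J))$.

A prime $q\notin S$ is a {\em Taylor--Wiles prime of level} $N\geq1$ if
$\rhobar(\sigma_q)=g_0$ and $\Nm q\equiv1$ mod $p^N$. Let $q$ be a nice or a
Taylor--Wiles prime. In the nice case we denote its distinguished root by
$\alpha$ as well; for the primes we construct it is the root in (H3).

As no root is trivial on $\rhobar(\sigma_q)$, a lift $\rho$ of
$\rhobar|_{\Gamma_q}$ to $A$ can be conjugated by $\widehat G(A)$ so that
$\rho(\sigma_q)\in H(A)$. We call this the {\em standard form}. The
conjugating element is unique up to $\widehat H(A)$. The relation
$\sigma_q\tau_q\sigma_q^{-1}=\tau_q^{\Nm q}$ and induction on the length of
$A$ give the following familiar descriptions.
\begin{itemize}
\item If $q$ is nice, then $\rho(\tau_q)=u_\alpha(x_q)$, where $u_\alpha$
parametrises the root group. We have $x_qy_q=0$, where
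$y_q=\alpha(\rho(\sigma_q))-\Nm q$. The element $x_q$ is defined up to
multiplication by $1+\m_A$. The special condition $y_q=0$ is smooth with
$d_q=\dim G$. Adding it to $\D$ gives a new deformation problem $\D(q)$.
\item If $q$ is a Taylor--Wiles prime, then $\rho(\tau_q)\in H(A)$ and
$\rho(\tau_q)^{\Nm q-1}=1$. The {\em Taylor--Wiles condition} is that
$\rho(\tau_q)=\alpha^\vee(1+x_q)$ for some $x_q\in\m_A$. The only constraint
on $x_q$ is $\Pi_q(x_q)=0$, where $\Pi_q(x)=(1+x)^{\Nm q-1}-1$. If $q$ has
level $N$, then $\Pi_q(x)\in x\,(p,x)^N$.
\end{itemize}
For a set $T$ of Taylor--Wiles primes, let $R^T$ be the quotient of
$R_{S\cup T}$ defined by the Taylor--Wiles conditions.

\begin{lemma}\label{compare}
Consider an $\OO$-point of $R^{Q\new}$ that is ramified at every prime of
$Q$, or an $\OO$-point of $R^T$. If the cotangent module of this ring at the
point is finite, then so is the Selmer group.
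\end{lemma}

\pf It is enough that each generator of the kernel of
$R_{S\cup Q}\rightarrow R^{Q\new}$, or of $R_{S\cup T}\rightarrow R^T$, be
killed by an element with nonzero image in $\OO$. In the first case $y_q$ is
killed by $x_q$. In the second the generators are $\zeta-1$, where $\zeta$ is
the value on $\rho(\tau_q)$ of a character of $H$ trivial on $\alpha^\vee$.
Such a generator is killed by $1+\zeta+\dots+\zeta^{\Nm q-2}$, whose image is
$\Nm q-1$. \epf

Now let $A$ be Artinian. Let $\rho$ be unramified and in standard form at
$q$. Suppose that $\rho$ is special if $q$ is nice, and that $\Nm q=1$ in $A$
if $q$ is a Taylor--Wiles prime. Put $X=du_\alpha(1)$ in the first case and
$X=d\alpha^\vee(1)$ in the second. Let $M=\g\otimes A$ with the adjoint
action, and $M^*={\rm Hom}(M,\mu_{p^\infty})$. There is a cocycle $\nu_q$
with $\nu_q(\sigma_q)=0$ and $\nu_q(\tau_q)=X$, and every unramified class
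in $H^1(\Gamma_q,M)$ has a representative valued in ${\rm Lie}(H)\otimes A$.
Identify $\mu_{p^\infty}$ with $\Q_p/\Z_p$ as a group, and normalise $\tau_q$
accordingly. Then the local pairing of $\nu_q$ with an unramified class
$\phi\in H^1(\Gamma_q,M^*)$ is
$$\lambda_q(\phi):=\phi(\sigma_q)(X).$$
Thus $\lambda_q$ is an element of the Pontryagin dual $D^\vee$ of any group
$D$ of global classes unramified at $q$.

Call a lift $\rho_0$ of $\rhobar$ to an Artinian ring $A_0$ {\em full} if
the induced map ${\rm Hom}(A_0,k[\epsilon])\rightarrow H^1(\Gamma_K,\gbar)$ is
injective. Artinian quotients of universal deformations are full. The next
lemma goes back to Boston [Bo].

\begin{lemma}\label{image}
If $\rho_0$ is full, then $\rho_0(\ker\varepsilon)\supset\widehat G(A_0)$.
Moreover a Galois stable subgroup of $\g\otimes A_0$ with nonzero image in
$\gbar$ is all of $\g\otimes A_0$.
\end{lemma}

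\pf Write $\m$ for the maximal ideal, and suppose first that $\m^2=0$. By
(H1) the image of $\rho_0$ meets $\widehat G(A_0)=\gbar\otimes_k\m$ in
$\gbar\otimes_kU$ for a subspace $U$. If $U\neq\m$, divide $A_0$ by a
hyperplane of $\m$ containing $U$. We get a lift of $\Gbar$ to $W/p^2$, or a
nontrivial deformation of $\Gbar$ to $k[\epsilon]$. Both contradict (H2).

In general the image therefore fills the first step of the filtration of
$\widehat G(A_0)$, whose graded pieces are $\gbar\otimes\m^i/\m^{i+1}$. By
(H1) we have $[\gbar,\gbar]=\gbar$, so commutators fill the other steps. As
$\gbar$ has no coinvariants, $\widehat G(A_0)$ dies in every abelian quotient
of the image. This gives the first claim.

A subgroup $M'$ as in the second claim maps onto $\gbar$ by (H1). If
$g\in\widehat G(A_0)$ has leading term $Z\in\gbar\otimes\m^i/\m^{i+1}$, then
$g-1$ acts as $[Z,\,\cdot\,]$ modulo $\m^{i+1}$. So $M'$ fills every graded
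piece of $\g\otimes A_0$. \epf

\begin{lemma}\label{cheb}
Let $\rho_0$ be a full lift to $A_0$ and let $y\in\m_{A_0}$. Let $A\neq0$ be
a quotient of $A_0/(y)$ and put $M=\g\otimes A$. Let $D$ be a finite subgroup
of $H^1(\Gamma_K,M^*)$, let $\lambda\in D^\vee$ and let $N\geq1$. There is a
Chebotarev set of nice primes $q$, and also one of Taylor--Wiles primes of
level $N$, such that
\newline\noindent
1) $\rho_0$ and $D$ are unramified at $q$, and $\rho_0$ is in standard form
at $q$;
\newline\noindent
2) $\lambda_q=\lambda$ on $D$;
\newline\noindent
3) in the nice case, $y_q(\rho_0)=y$.
\end{lemma}

\pf Increase $N$ so that $p^NA_0=0$. By (H3) there are
$\gamma_1\in\ker\varepsilon$ with $\rhobar(\gamma_1)=g_0$ and
$\gamma_0\in\ker\rhobar$ with $\chi(\gamma_0)=\alpha(g_0)\neq1$. Put
$\gamma=\gamma_1\gamma_0$ in the nice case and $\gamma=\gamma_1$ in the
other. By Lemma \ref{image} we can change $\gamma$, without changing
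$\rhobar(\gamma)$ or $\varepsilon(\gamma)$, so that $\rho_0(\gamma)\in H(A_0)$
and, in the nice case, $\alpha(\rho_0(\gamma))=\varepsilon(\gamma)+y$. Then
$\gamma X=\varepsilon(\gamma)X$ in $M$, so $\phi(\gamma)(X)$ depends only on
the class of the cocycle $\phi$.

Let $L$ be the field cut out by $\rho_0$ and $\mu_{p^N}$. For large $i$ the
element $\gamma_0^{p^i}$ is central in ${\rm Gal}(L/K)$ and acts on $M^*$ by
a scalar that is not $1$ mod $p$. Hence $H^1({\rm Gal}(L/K),M^*)=0$, and a
nonzero $\phi\in D$ is nonzero on $\Gamma_L$. The annihilator of
$\phi(\Gamma_L)$ in $M$ is then a proper Galois stable subgroup. By Lemma
\ref{image} it does not contain $X$. Therefore the homomorphism
$$\Gamma_L\rightarrow D^\vee,\qquad
\gamma'\mapsto\bigl(\phi\mapsto\phi(\gamma')(X)\bigr)$$
is surjective. Since $\phi(\gamma'\gamma)=\phi(\gamma')+\phi(\gamma)$, we can
choose $\gamma'\in\Gamma_L$ with $\phi(\gamma'\gamma)(X)=\lambda(\phi)$ for
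all $\phi\in D$. Take the primes with Frobenius $\gamma'\gamma$ in the
extension of $L$ cut out by $D$. \epf

We next present $R_S$ by generators and relations, using Taylor--Wiles primes
as in [TW] and framings as in [Ki]. Let $\Sigma\subset S$ be the set of places
where $R_v$ is not a power series ring, and let $\Lambda$ be the completed
tensor product of the $R_v$ for $v\in\Sigma$. For Theorems \ref{sharp} and
\ref{two} we have $\Sigma=\emptyset$ and $\Lambda=W$, and the framings can be
ignored.

Let $\rho$ have type $\D$ over an Artinian ring $A$, and let $M=\g\otimes A$.
For $v\in S\setminus\Sigma$ let $\mathcal N_v\subset H^1(\Gamma_v,M)$ consist
of the $h$ with $\exp(\epsilon h)\rho\in\D_v(A[\epsilon])$. For $v\in\Sigma$
let $\mathcal N_v=0$. These define a Selmer group $\Sel(M)$ and a dual Selmer
group $\Sel^*(M)\subset H^1(\Gamma_S,M^*)$, where $\Gamma_S$ is the Galois
group of the maximal extension unramified outside $S$. We use the
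Poitou--Tate sequence
\begin{multline}\label{PT}
H^1(\Gamma_S,M)\rightarrow\bigoplus_{v\in S}H^1(\Gamma_v,M)/\mathcal N_v
\rightarrow\Sel^*(M)^\vee\\
\rightarrow H^2(\Gamma_S,M)\rightarrow\bigoplus_{v\in S}H^2(\Gamma_v,M)
\end{multline}
and Wiles' formula (Proposition 1.6 of [W]), which here reads
\begin{equation}\label{wiles}
\dim\Sel(\gbar)-\dim\Sel^*(\gbar)=
\sum_{v\in S}\bigl(\dim\mathcal N_v-\dim H^0(\Gamma_v,\gbar)\bigr).
\end{equation}
Both hold equally for larger sets $S$ and other subgroups $\mathcal N_v$. The
term of (\ref{wiles}) at $v\in S\setminus\Sigma$ is $d_v-\dim G$. Put
$n=\dim\Sel^*(\gbar)$. For smooth $\D$ this agrees with the introduction.

Let $R^{T,\square}$ classify deformations $\rho$ as for $R^T$ together with
elements $\beta_v\in\widehat G(A)$ for $v\in\Sigma$, up to the action
$(\rho,\beta_v)\mapsto(g\rho g^{-1},g\beta_v)$. It is a $\Lambda$-algebra by
means of the lifts $\beta_v^{-1}\rho|_{\Gamma_v}\beta_v$. It is also a power
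series ring over $R^T$ in $j=|\Sigma|\dim G$ variables.

The tangent space of the Taylor--Wiles condition at $v$ is spanned by $\nu_v$
and the unramified classes. So the dual Selmer group $\Sel^*_T$ for $R^T$ is
the annihilator in $\Sel^*(\gbar)$ of the $k$-span of the $\lambda_v$,
$v\in T$. The tangent space of $R^{T,\square}$ relative to $\Lambda$ is an
extension of the Selmer group for $R^T$ by
$\bigoplus_{v\in\Sigma}H^0(\Gamma_v,\gbar)$. By (\ref{wiles}) and the
balancing condition its dimension is
\begin{equation}\label{tangent}
c+|T|+\dim\Sel_T^*,\qquad\text{where }c=\sum_{v\in\Sigma}(\dim G-d_v).
\end{equation}

\begin{lemma}\label{relations}
Let $C$ be a power series ring over $\Lambda$ in $c+|T|$ variables, and let
$C\rightarrow R^{T,\square}$ be a surjection of $\Lambda$-algebras. For
$v\in T$ let $F_v\in C$ map to $x_v$. Then the kernel is generated by the
$\Pi_v(F_v)$.
\end{lemma}

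\pf By (\ref{tangent}) we have $\Sel_T^*=0$, and the kernel lies in
$\m_\Lambda C+\m_C^2$. If the lemma fails, there is an Artinian quotient $A$
of $C/(\Pi_v(F_v))_{v\in T}$ in which the image $J$ of the kernel has length
one. The framed deformation over $A/J$ lifts to $A$ locally: at $\Sigma$ by
means of $\Lambda\rightarrow A$, at $T$ by means of the $F_v$, and at the
other places by smoothness.

As $\Sel_T^*=0$, the sequence (\ref{PT}) shows that it lifts globally. It
also shows that the lift can be adjusted to satisfy the local conditions, and
to be conjugate under $\exp(\g\otimes J)$ to the chosen local lift at each
$v\in\Sigma$. We obtain a $\Lambda$-algebra map $R^{T,\square}\rightarrow A$
lifting the map to $A/J$. Two $\Lambda$-algebra maps $C\rightarrow A$ that
agree modulo $J$ agree on $\m_\Lambda C+\m_C^2$. Hence $J=0$, a
contradiction. \epf

Fix a surjection of $\Lambda$-algebras
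$$P^\square=\Lambda[[t_1,\dots,t_{n+c}]]\rightarrow
R^{\emptyset,\square}=R_S[[w_1,\dots,w_j]].$$
Lift the $w_i$ to $P^\square$ and put $P=P^\square/(w_1,\dots,w_j)$, with
maximal ideal $\m$. If $\D$ is smooth, then $P=W[[t_1,\dots,t_n]]$ and the
kernel of $P\rightarrow R_S$ lies in $(p)+\m^2$.

Given $N$, Lemma \ref{cheb} supplies a set $T$ of $n$ Taylor--Wiles primes of
level $N$ whose $\lambda_v$ form a basis of $\Sel^*(\gbar)^\vee$. We call $T$
a {\em Taylor--Wiles set of level} $N$. Lift the fixed surjection to a
$\Lambda$-algebra map $P^\square\rightarrow R^{T,\square}$. This map is onto
by (\ref{tangent}), and the images of the $w_i$ are coordinates on
$R^{T,\square}$ over $R^T$. If $f_v$ is a preimage of $x_v$, Lemma
\ref{relations} gives
\begin{equation}\label{pres}
R^T=P/(\Pi_v(f_v))_{v\in T},\qquad R_S=P/(f_v)_{v\in T}.
\end{equation}
In particular $P/\m^N$ is a quotient of $R^T$, and so carries a full lift of
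$\rhobar$. If $\D$ is smooth and $n=0$, we recover $R_S=W$.

\begin{lemma}\label{regular}
The ring $P[1/p]$ has a maximal ideal at which it is regular of dimension
$n$.
\end{lemma}

\pf Each $R_v[1/p]$ is reduced, so it has a regular closed point. Hence
$P^\square[1/p]$ has a closed point at which it is regular of dimension
$n+c+\sum_{v\in\Sigma}d_v=n+j$. Modulo the $N$th powers of the maximal ideals,
both $P^\square$ and $P[[w_1,\dots,w_j]]$ are isomorphic to $R^{T,\square}$.
These quotients are finite and $N$ is arbitrary, so
$P^\square\simeq P[[w_1,\dots,w_j]]$ by compactness. The lemma follows by flat
descent. \epf

\section{Ramified auxiliary sets}

In this section we prove Theorem \ref{sharp}. Translate the coordinates of
$P=W[[t_1,\dots,t_n]]$ so that $\rho_m$ is given by $t=0$. Choose a
Taylor--Wiles set $T$ of level $m+1$, and let $\rho_0$ be the resulting lift
to $A_0=P/\m^{m+1}$. Put $D=\Sel^*(\gbar)$ and
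$$o=\sum_{v\in T}p^{-m}f_v(0)\,\lambda_v\in D^\vee.$$
Since $f_v\in(p)+\m^2$, the value of $f_v$ modulo $p^{m+1}$ is constant on
$p^mW^n$. So $o=0$ if and only if $\rho_m$ has a lift of type $\D$ to
$W/p^{m+1}$.

\begin{lemma}\label{recip}
Let $Q$ be a set of nice primes.
\newline\noindent
1) Suppose a $W/p^{m+1}$-point of $R_{S\cup Q}$ lifts $\rho_m$, and write its
parameters as $x_q=p^m\xi_q$ with $\xi_q\in k$. Then
$\sum_{q\in Q}\xi_q\lambda_q=o$ in $D^\vee$.
\newline\noindent
2) If the $\lambda_q$ are linearly independent in $D^\vee$, then $R^{Q\new}$
and $R_S/(y_q)_{q\in Q}$ have the same $k[\epsilon]$-points.
\newline\noindent
3) If $Q$ is auxiliary, then the $\lambda_q$ span $D^\vee$.
\end{lemma}

\pf 1) Let $\rho'$ be the specialisation of $\rho_0$ at $t=0$. The given point
is $\exp(p^mh)\rho'$ for a cocycle $h$ whose class lies in $\mathcal N_v$ at
each $v\in S$. Modulo unramified classes, $h$ is $\xi_q\nu_q$ at $q\in Q$ and
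$-p^{-m}f_v(0)\nu_v$ at $v\in T$. The local pairings of $h$ with an element of
$D$ sum to zero, which is the assertion.

2) In the same way the parameters $x_q=\epsilon\xi_q$ of a
$k[\epsilon]$-point satisfy $\sum\xi_q\lambda_q=0$, so they vanish.

3) The tangent space of the special condition lies in the span of $\nu_q$ and
the unramified classes. So an element of $D$ killed by the span of the
$\lambda_q$ lies in the dual Selmer group for $R^{Q\new}$. That group is zero
by (\ref{wiles}). \epf

\noindent{\bf Proof of Theorem \ref{sharp}.} By part 3) of the lemma an
auxiliary set has at least $n$ elements. If it has exactly $n$, the
$\lambda_q$ are a basis. If moreover $o=0$ and $\rho^Q$ lifts $\rho_m$, part 1)
shows that $\rho^Q$ mod $p^{m+1}$ is unramified at $Q$. This gives the lower
bounds in 1).

Suppose $o\neq0$. Choose a basis $\lambda_1,\dots,\lambda_n$ of $D^\vee$ with
sum $o$. By Lemma \ref{cheb}, with $A=k$, there are nice primes $q_i$ with
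$\lambda_{q_i}=\lambda_i$ and $y_{q_i}(\rho_0)=t_i$. By part 2) the set
$Q=\{q_1,\dots,q_n\}$ is auxiliary. As $\rho_m$ is special at $Q$, it is the
reduction of $\rho^Q$. By part 1) every $\xi_{q_i}$ equals $1$, as required.

Suppose $o=0$. Choose a nice prime $q_0$ with $\lambda_{q_0}\neq0$ and
$y_{q_0}(\rho_0)=p^m$. By part 2) the problem $\D(q_0)$ has the same $n$ as
$\D$, and $\rho_m$ has type $\D(q_0)$. A lift of $\rho_m$ of this type to
$W/p^{m+1}$ would be unramified at $q_0$ by part 1). It would then be a
specialisation of $\rho_0$ and have $y_{q_0}=p^m\neq0$. So there is no such
lift.

We may therefore apply the previous case to $\D(q_0)$. Its dual Selmer group
$D'$ does not contain $D$, since $\lambda_{q_0}$ vanishes on $D\cap D'$. Extend
the chosen $\lambda_1,\dots,\lambda_n$ from $D'$ to $D+D'$ so that their sum is
nonzero on $D$, and choose the $q_i$ by applying Lemma \ref{cheb} to $D+D'$.
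Then $\{q_0,\dots,q_n\}$ is auxiliary for $\D$, and $\xi_{q_i}=1$ for $i\geq1$.
Part 1) for $\D$ now gives
$\xi_{q_0}\lambda_{q_0}=-\sum_{i\geq1}\lambda_i\neq0$ on $D$. Thus
$\xi_{q_0}\neq0$, and 1) is proved.

For 2), suppose $R_S$ is not a power series ring. Then the vector $(f_v)$ is
nonzero at some point of $pW^n$. If its valuation there is $m$, the point
defines a $\rho_m$ with $o\neq0$, so $n$ primes suffice. Suppose instead that
$R_S=P$, and let $Q$ be auxiliary of size $n$. Then $R_S/(y_q)_{q\in Q}$ is a
quotient of $R^{Q\new}=W$ of dimension at least one. So it equals $W$, and
$\rho^Q$ is unramified at $Q$. Hence $n+1$ primes are needed, and by 1) they
suffice. \epf

\section{Adding one prime}

The following proposition is the arithmetic input for Theorems \ref{two} and
\ref{one}.

\begin{prop}\label{key}
Let $f=(f_1,\dots,f_n)$ be any $n$ generators of the kernel of
$P\rightarrow R_S$. Let $a\in P^n$ and $N\geq2$.
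\newline\noindent
1) For $q$ in a Chebotarev set of Taylor--Wiles primes of level $N$,
$$R^{\{q\}}\simeq P[[x]]/(f-xb,\ \Pi_q(x)).$$
2) Suppose $\D$ is smooth and $n\geq1$. For $q$ in a Chebotarev set of nice
primes,
$$R^{\{q\}\new}\simeq P[[x]]/(f-xb,\ Y).$$
Here $b\in P[[x]]^n$ and $Y\in P[[x]]$ depend on $q$ and satisfy
$$b\equiv a,\qquad Y\equiv t_n\qquad{\rm mod}\ (x,\m^N).$$
The variable $x$ corresponds to $x_q$, and modulo $x$ the isomorphisms are
compatible with $P\rightarrow R_S$.
\end{prop}

\pf Choose a Taylor--Wiles set $T$ of level $N$. Two $n$-tuples generating the
same ideal of a local ring differ by an invertible matrix. Multiplying $f$ and
$a$ by this matrix, we may suppose that $f=(f_v)_{v\in T}$ is the tuple in
(\ref{pres}) and that $a=(a_v)_{v\in T}$. Put $y=0$ in case 1) and $y=t_n$ in
case 2). Let $\rho^T$ represent the universal deformation over $R^T$, and let
$\rho_0$ be its reduction to $A_0=P/\m^N$. Put
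$$A=A_0/(f,y),\qquad M=\g\otimes A.$$
Over $A$ the representation has type $\D$. In particular it is unramified at
$T$, so the classes $\nu_v\in H^1(\Gamma_v,M)$ and the elements
$\lambda_v\in\Sel^*(M)^\vee$ are defined for $v\in T$.

{\em The choice of $q$.} By Lemma \ref{cheb} choose $q$ so that
$$\lambda_q=\sum_{v\in T}a_v\lambda_v\quad\text{in }\Sel^*(M)^\vee,$$
and so that $y_q(\rho_0)=t_n$ in case 2). Apply (\ref{PT}) to
$S\cup T\cup\{q\}$, with the unramified condition at $T\cup\{q\}$. It gives a
cocycle $h$ with values in $M$, unramified outside this set, such that
\begin{itemize}
\item $h|_{\Gamma_v}\in\mathcal N_v$ for $v\in S$;
\item $h|_{\Gamma_v}+a_v\nu_v$ is unramified for $v\in T$;
\item $h|_{\Gamma_q}-\nu_q$ is unramified.
\end{itemize}

{\em The deformation to first order in $x$.} Regard $A$ as a quotient of
$R^{T,\square}/(w)=R^T$. Form the ring $B=R^{T,\square}\oplus Ax$ with $x^2=0$,
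and the lift $\rho_B=\exp(xh)\rho^T$ over it. Since $B$ is the fibre product
of $R^{T,\square}$ and $A[x]/(x^2)$ over $A$, the lift $\rho_B$ satisfies
$\D_v$ for all $v\in S$. At $v\in\Sigma$ the cocycle $h$ is a coboundary. So we
can multiply the universal $\beta_v$ by an element of $\exp(xM)$ in such a way
that the framed local lift is unchanged from that of $\rho^T$.

At $T\cup\{q\}$, represent the unramified parts of $h$ by cocycles valued in
${\rm Lie}(H)\otimes A$. We then read off standard forms for $\rho_B$, with
\begin{equation}\label{first}
x_v(\rho_B)=f_v-a_vx\quad(v\in T),\qquad x_q(\rho_B)=x.
\end{equation}
Here we used $xf_v=0$ in $B$.

{\em The presentation.} Let $R'$ be the framed deformation ring with the
Taylor--Wiles condition at $T$, and at $q$ the Taylor--Wiles condition in case
1) or no condition in case 2). Thus $R'/(x_q)=R^{T,\square}$. The lift $\rho_B$
defines a surjection of $\Lambda$-algebras $R'\rightarrow B$. It sends $x_q$ to
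$x$, after rescaling $x_q$ in case 2). Lift the natural map
$P^\square[[x]]\rightarrow B$ to a $\Lambda$-algebra map
$$\theta:P^\square[[x]]\rightarrow R',\qquad\theta(x)=x_q.$$
Modulo $x$ this is our surjection $P^\square\rightarrow R^{T,\square}$, so
$\theta$ is onto. Let $F_v$ be a preimage of $x_v$ for $v\in T$.

In case 1), Lemma \ref{relations} for $T\cup\{q\}$ shows that $\ker\theta$ is
generated by $\Pi_q(x)$ and the $\Pi_v(F_v)$. Dividing by the $w_i$ and the
$F_v$ gives $R^{\{q\}}=P[[x]]/(F,\Pi_q(x))$, where $F=(F_v)_{v\in T}$.

In case 2), let $Y$ be a preimage of $y_q$. Then $Y\equiv t_n$ mod $(x,\m^N)$,
so $P[[x]]/(Y)$ is a power series ring over $W$ in $n$ variables. Lemma
\ref{relations} for $\D(q)$ and $T$ gives in the same way
$R^{\{q\}\new}=P[[x]]/(F,Y)$.

Finally, by (\ref{first}) the entries of $F-(f-xa)$ lie in the kernel of
$P[[x]]\rightarrow R^T\oplus Ax$. This kernel is contained in
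$\m^N(f)+x\,(x,f,y,\m^N)$. In case 2) we remove the terms in $xy$ by
subtracting multiples of $xY$ from the $F_v$. Then $F=Uf-xb'$ with a matrix
$U\equiv1$ and a vector $b'\equiv a$ modulo $(x,\m^N)$. Take $b=U^{-1}b'$.
\epf

\section{Two nice primes}

In this section $\D$ is smooth. We say that a lift $\rho_m$ of type $\D$ is
{\em rigid} if $\Omega_{R_S/W}\otimes W/p^m$ is killed by $p^{m-1}$. This is the
vanishing of the relative Selmer group of [FKP]. Suppose $R_S$ is presented
with equally many variables and relations. Rigidity then means that, at any
$W$-point of the ambient space reducing to $\rho_m$, the elementary divisors
of the Jacobian matrix divide $p^{m-1}$.

\begin{prop}\label{step}
Suppose $n\geq1$, and let $\rho_m$ be a lift of type $\D$ to $W/p^m$.
\newline\noindent
1) For a Chebotarev set of nice primes $q$, the lift $\rho_m$ lifts to a rigid
$\rho_{m'}$ of type $\D(q)$ that is ramified at $q$.
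\newline\noindent
2) If $\rho_m$ is rigid, then for a Chebotarev set of nice primes $q$ it lifts
to a $W$-point of $R^{\{q\}\new}$ that is ramified at $q$ and has finite
cotangent module.
\end{prop}

\pf We are free to replace $\rho_m$ by a lift of type $\D$ modulo a higher
power of $p$. We choose coordinates so that $\rho_m$ is given by $t=0$, and we
shall apply Proposition \ref{key} with $N=m+1$.

Write $E_1,\dots,E_{n+1}$ for the relations $f-xb,\,Y$, and substitute
$t=p^mu$, $x=p^m\xi$. For our choices of $a$ we shall have
$$E_i=p^{m+e_i}\Psi_i(u,\xi),\qquad0\leq e_i\leq m,$$
where $\Psi_i$ is a power series over $W$ with coefficients tending to zero.
The Jacobian of $E$ in $(t,x)$ is ${\rm diag}(p^{e_i})$ times the Jacobian of
$\Psi$ in $(u,\xi)$. Denote reduction mod $p$ by a bar. In all cases
$$e_{n+1}=0,\qquad\overline\Psi_{n+1}=u_n+\kappa\xi$$
for some $\kappa\in k$ that we do not control. Let $z\in k^{n+1}$ be the point
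$u=(0,\dots,0,-\kappa)$, $\xi=1$. We shall arrange that
\begin{itemize}
\item[$(*)$] the Jacobian of $\overline\Psi$ is invertible at $z$, and
$\overline\Psi_i(z)=0$ whenever $e_i=0$.
\end{itemize}
Granting this, at a lift of $z$ all the $E_i$ vanish mod $p^{m+1}$, the
elementary divisors of their Jacobian divide $p^m$, and $x$ has valuation $m$.
This is a rigid $\rho_{m+1}$ as in 1). If moreover $\overline\Psi(z)=0$, then
Hensel's lemma lifts $z$ to a zero of $\Psi$, which is a point as in 2).

{\em Suppose first that $f=0$.} Then $\rho_m$ is not rigid, so only 1) is at
issue. We may assume $m\geq2$. Take $a=(t_1,\dots,t_{n-1},p)$. For certain
$\kappa_i\in k$ we get
$$e_i=m,\quad\overline\Psi_i=-\xi u_i+\kappa_i\xi^2\quad(i<n),\qquad
e_n=1,\quad\overline\Psi_n=-\xi.$$
Thus $(*)$ holds.

{\em Now suppose that $f\neq0$.} Then $f$ is nonzero at some point of
$p^mW^n$. Moving the origin to that point, increasing $m$, and multiplying $f$
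by an element of $GL_n(W)$, we may assume
$$f(0)=(0,\dots,0,p^m).$$
The linear parts of the $f_i$ are divisible by $p$. Put those of
$f_1,\dots,f_{n-1}$ in Smith normal form. Then for some $r$ with $0\leq r<n$,
the linear part of $f_i$ is
$$p^m\ell_i(t)\quad(i\leq r),\qquad
p^{e_i}t_i\ \text{ with }1\leq e_i<m\quad(r<i<n),$$
where the $\ell_i$ are linear forms over $W$. If the original lift was rigid,
the cokernel of the Jacobian of $f$ at $0$ is killed by $p^{m-1}$, and so
$r=0$.

For $i\leq r$ let $\Theta_i$ be the reduction mod $p$ of the quadratic part of
$f_i$. Consider the matrix
$${\sf C}=\bigl(\partial^2\Theta_i/\partial t_l\,\partial t_n\bigr)_{1\leq i,l\leq r}.$$
We claim that if $r\geq1$, a linear change of the variables
$t_1,\dots,t_r,t_n$ makes $\sf C$ singular. Such a change preserves the shape
of the linear parts. Let $V\subset k^n$ be the coordinate subspace for these
$r+1$ variables, and view $\Theta$ as a quadratic map $V\rightarrow k^r$. If it
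is zero, then ${\sf C}=0$. Otherwise choose $v\in V$ with $\Theta(v)\neq0$. The
derivative $d\Theta_v:V\rightarrow k^r$ kills some $v'\neq0$. It does not kill
$v$, as $d\Theta_v(v)=2\Theta(v)$. Take a basis of $V$ beginning with $v'$ and
ending with $v$. The first column of $\sf C$ is then zero, proving the claim.

A singular matrix has the same rank as some nilpotent matrix ${\sf J}$, so
${\sf C}={\sf U}_1{\sf J}{\sf U}_2$ with ${\sf U}_1,{\sf U}_2$ invertible. For
${\sf B}={\sf U}_1{\sf U}_2$, the matrix ${\sf B}-\kappa{\sf C}$ is invertible
for {\em every} $\kappa\in k$. Lift $\sf B$ to $W$ and take
$$a_i=\ell_i-\sum_{l\leq r}{\sf B}_{il}t_l\quad(i\leq r),\qquad
a_i=0\quad(r<i<n),\qquad a_n=1.$$
With $e_i=m$ for $i\leq r$ and $e_n=0$, we find, for certain $\kappa_i\in k$,
\begin{equation}\label{system}
\begin{aligned}
\overline\Psi_i&=\ell_i(u)-\xi a_i(u)+\Theta_i(u)+\kappa_i\xi^2&&(i\leq r),\\
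\overline\Psi_i&=u_i&&(r<i<n),\\
\overline\Psi_n&=1-\xi,\qquad\overline\Psi_{n+1}=u_n+\kappa\xi.
\end{aligned}
\end{equation}
The functions with $i>r$ vanish at $z$. They involve only
$u_{r+1},\dots,u_n,\xi$, and have invertible Jacobian in these variables. The
Jacobian of the first $r$ functions in $u_1,\dots,u_r$ at $z$ is
${\sf B}-\kappa{\sf C}$. So $(*)$ holds, proving 1). If $r=0$ then
$\overline\Psi(z)=0$, proving 2). \epf

\noindent{\bf Proof of Theorem \ref{two}.} If $n=0$, then $R_S=W$ and we take
$Q=\emptyset$. Otherwise part 1) of the proposition gives a prime $q_1$ and a
rigid lift $\rho_{m'}$ of $\rho_m$, of type $\D(q_1)$ and ramified at $q_1$. If
$\{q_1\}$ is auxiliary, then $\rho_{m'}$ is the reduction of $\rho^{\{q_1\}}$
and we take $Q=\{q_1\}$. If not, apply part 2) to $\D(q_1)$ and $\rho_{m'}$ to
get a prime $q_2$, and take $Q=\{q_1,q_2\}$.

In each case we have a $W$-point of $R^{Q\new}$ lifting $\rho_m$, ramified at
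every prime of $Q$, with finite cotangent module. By Lemma \ref{compare},
$\wp/\wp^2$ is finite. By Nakayama's lemma $\wp$ vanishes in the localisation
of $R_{S\cup Q}$ at $\wp$, so it is a minimal prime. \epf

\section{One Taylor--Wiles prime}

To prove Theorem \ref{one} we must solve $f=xb$ with $1+x$ a root of unity,
knowing $b$ only at $x=0$. We shall choose $a$ in general position with
respect to the limits, as $x\rightarrow0$, of two loci: the solutions in
characteristic $p$, and the degenerate solutions.

Write $P$ as a quotient of $\widetilde P=W[[s_1,\dots,s_e]]$, whose maximal
ideal we denote by $\mathfrak n$, and lift $f$ to $\widetilde P^n$. The symbol
$\partial$ denotes the Jacobian matrix in $s_1,\dots,s_e$. Let $\omega$ be a
vector of $n$ variables and $\eta$ an $n\times e$ matrix of variables. We need
a transversality lemma for the pair $(a,\partial a)$. The use of $p$th powers
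to separate a function from its derivatives is borrowed from Poonen [Po].

\begin{lemma}\label{transverse}
Let $\mathfrak s\subset\widetilde P[\omega,\eta]$ be an ideal of height at
least $e+1$. There is a vector $a$ with entries in $\mathfrak n$ such that the
substitution $(\omega,\eta)=(a,\partial a)$ takes $\mathfrak s$ to an ideal of
finite index in $\widetilde P$.
\end{lemma}

\pf Use the $d=n+ne$ coordinates $Z=(\omega-\eta s,\eta)$, and put
$Z(a)=(a-(\partial a)s,\partial a)$. The ring
$\mathcal E=\widetilde P[[Z]]/(\mathfrak s)$ has dimension at most $d$.

We first choose $h_1,\dots,h_d\in\mathfrak n$ so that, for each $i$, every
prime of
$$\mathcal E_i=\mathcal E/(p,Z_1-h_1^p,\dots,Z_i-h_i^p)$$
not containing $\mathfrak n$ has dimension at most $d-i$. Suppose this is done
up to $i$, and let $\mathfrak r$ be a minimal prime of $\mathcal E_i$ not
containing $\mathfrak n$. The $h\in\mathfrak n$ with $Z_{i+1}-h^p\in\mathfrak r$
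form at most one coset of the preimage of $\mathfrak r$ in $\widetilde P$. This
is a closed subgroup of infinite index in $\mathfrak n$, so it has measure zero.
Hence we can choose $h_{i+1}$ outside these finitely many cosets. At the end,
$\mathcal E_d$ is a quotient of $\widetilde P$ all of whose primes contain
$\mathfrak n$, so it is finite.

Split $(h_1^p,\dots,h_d^p)$ into a vector $\omega_0$ and a matrix $\eta_0$, and
put $a_0=\omega_0+\eta_0s$. Then $Z(a_0)\equiv(\omega_0,\eta_0)$ mod $p$.
Therefore $\mathcal E$ is finite over $W[[\mu_1,\dots,\mu_d]]$, where $\mu$ acts
as $Z-Z(a_0)$. As $\dim\mathcal E\leq d$, some nonzero power series in $\mu$
kills $\mathcal E$. Choose a point $(\omega_1,\eta_1)\in pW^d$ at which this
series is nonzero, and put $a=a_0+\omega_1+\eta_1s$. Then
$Z(a)-Z(a_0)=(\omega_1,\eta_1)$, so $\mathcal E/(Z-Z(a))$ is a finitely
generated torsion $W$-module. \epf

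Let $P_1=\widetilde P/\mathfrak p$ be the irreducible component of $P$ through
the point of Lemma \ref{regular}. It is a domain of characteristic zero and
dimension $n+1$. Choose $g=(g_1,\dots,g_{e-n})$ in the kernel of
$\widetilde P\rightarrow P$ with independent differentials at that point. Then
$\partial g$ has rank $e-n$ over $P_1$, and there is $\delta\notin\mathfrak p$
with $\delta\mathfrak p\subset(g)$. For smooth $\D$ one may take
$P_1=P=\widetilde P$, with $g$ empty and $\delta=1$. Put
$$\Delta(\eta)=\delta\cdot\det\begin{pmatrix}\partial g\\
\partial f-x\eta\end{pmatrix}.$$
Given $b\in\widetilde P[[x]]^n$, a {\em good solution} is a point $(s,x)$, with
coordinates in the maximal ideal of some $\OO$, at which
$$g=0,\qquad f=xb,\qquad\Delta(\partial b)\neq0,$$
and at which $1+x$ is a root of unity other than $1$.

\begin{prop}\label{good}
There is $a\in\widetilde P^n$ such that every $b\equiv a$ mod $x$ has a good
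solution.
\end{prop}

\pf Let $\mathfrak k_1$ and $\mathfrak k_2$ be the kernels of the maps from
$\widetilde P[\omega,\eta,x]$ to
$$P_1[\eta,x^{\pm1}]/(\Delta(\eta))\qquad\text{and}\qquad
P_1[\eta,x^{\pm1}]/(p)$$
that send $\omega$ to $f/x$. The kernel of the map to the domain
$P_1[\eta,x^{\pm1}]$ is a prime of height $(e-n)+n=e$. Both $\Delta(\eta)$ and
$p$ are nonzero in this domain, the first because $\partial g$ has full rank.
So the minimal primes of $\mathfrak k_1$ and $\mathfrak k_2$ have height $e+1$,
and they do not contain $x$. Setting $x=0$ therefore takes $\mathfrak k_1$ and
$\mathfrak k_2$ to ideals of height at least $e+1$ in
$\widetilde P[\omega,\eta]$. Choose $a$ by applying Lemma \ref{transverse} to
the intersection of these two ideals.

Let $b\equiv a$ mod $x$. Put $C=P_1[[x]]/(f-xb)$. For $i=1,2$ let $C_i$ be the
quotient of $\widetilde P[[x]]$ by the ideal obtained from $\mathfrak k_i$ by
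substituting $(\omega,\eta)=(b,\partial b)$. Then
$$C_1[1/x]=\bigl(C/(\Delta(\partial b))\bigr)[1/x],\qquad
C_2[1/x]=(C/p)[1/x].$$
By the choice of $a$ the rings $C_i/(x)$ are finite, so $\dim C_i\leq1$.

We claim that $\dim C_2=1$. The ideal $\mathfrak k_2$ comes from
$\widetilde P[\omega,x]$. There it lies in the maximal ideal
$(\mathfrak n,\omega,x)$. Indeed, since the entries of $f$ lie in
$\mathfrak n$, a polynomial with unit constant term maps to a Laurent
polynomial in which the coefficient of $x^0$ is a unit. Hence
$\widetilde P[[\omega,x]]/(\mathfrak k_2)$ has dimension $n+1$. The ring $C_2$
is its quotient by the $n$ nonunits $\omega_i-b_i$, and the claim follows.

Thus $C$ has a prime $\mathfrak q$ of dimension one that is minimal over $p$ and
does not contain $x$. Every component of $C$ has dimension at least two. So a
component through $\mathfrak q$ has characteristic zero and dimension exactly
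two. Its normalisation $C'$ is a complete local domain, finite over that
component. Let $\mathfrak q'$ be a prime of $C'$ above $\mathfrak q$.

Let $\phi_i$ be the $p^i$th cyclotomic polynomial evaluated at $1+x$. In $C'$
we have
$$\phi_i=x^{(p-1)p^{i-1}}+p\cdot(\text{unit}).$$
Consider the finitely many height one primes of $C'$ that contain $p$. At those
not containing $x$, the valuation of $\phi_i$ is zero. At the others it equals
the valuation of $p$ once $i$ is large. Suppose that for two large indices
$i<i'$ neither $\phi_i$ nor $\phi_{i'}$ lies in any further height one prime. By
normality $\phi_{i'}/\phi_i$ is then a unit. This is impossible, because
modulo $\mathfrak q'$ it is a positive power of $x$.

So for all but finitely many $i$ there is a height one prime of $C'$ containing
$\phi_i$ but not $p$. The quotient by it is finite over $W$, and gives a
solution of $g=0$, $f=xb$ with $1+x$ of order $p^i$. These solutions define
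distinct primes of $C[1/x]$. Since $\dim C_1\leq1$, only finitely many of them
satisfy $\Delta(\partial b)=0$. \epf

\noindent{\bf Proof of Theorem \ref{one}.} Choose $a$ as in Proposition
\ref{good}. Let $\mathcal U_i\subset\widetilde P[[x]]^n$ be the set of $b$ that
have a good solution with $(1+x)^{p^i}=1$. It is open: fix $x$, and apply
Hensel's lemma to the $e$ equations $g=0$, $f=xb$ in the $e$ variables $s$. The
$\mathcal U_i$ increase with $i$ and cover the compact set of $b\equiv a$ mod
$x$. So for some $N\geq2$, the set $\mathcal U_N$ contains every $b\equiv a$ mod
$(x,\mathfrak n^N)$.

Take any prime $q$ given by part 1) of Proposition \ref{key} for this $a$ and
$N$. The resulting $b$ lifts to an element of $\mathcal U_N$. At its good
solution $\Pi_q(x)$ vanishes. So does $\mathfrak p$, because $g=0$ and
$\delta\neq0$. We obtain an $\OO$-point of $R^{\{q\}}$ with $x_q\neq0$. The
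relations $g$, $f-xb$ and $\Pi_q(x)$ have nonzero Jacobian determinant in
$(s,x)$ at this point, so the cotangent module is finite. Lemma \ref{compare}
completes the proof. \epf

\section{Odds and ends}

\subsection{The hypotheses}\label{hyp}

Let $K=\Q$, $p\geq7$ and $PSL_2(k)\subset\Gbar\subset PGL_2(k)$. This is the
image hypothesis of [KR], with $k$ normalised to be the field of definition of
the adjoint representation; as in [Pa] and [FKR], we take the local conditions
over the Witt ring of that field. Then (H1) follows from Lemma 7 of [R1]. The
vanishing in (H2) follows from Lemma 2.48 of [DDT]. There is no lift to $W/p^2$
because no lift of a nontrivial unipotent element has order $p$. For (H3) take
$g_0={\rm diag}(2,1/2)$, so that $\alpha(g_0)=4\neq\pm1$. The abelianisation of
$\Gbar$ has order at most two, so $\chi(\ker\rhobar)$ contains all squares.

For general $G$ the hypotheses hold when $p$ is large in terms of $G$,
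$[K(\mu_p):K]=p-1$, and $\Gbar$ contains the image of the $k$-points of the
simply connected cover. This is the setting of [FKR], and the verifications
are in Section 2 there.

Here are two sources of problems that need not be smooth. For even
two dimensional $\rhobar$ over $\Q$, take the minimal conditions away from $p$
and no condition at $p$. The ring $R_p$ is reduced and $p$-torsion free of pure
relative dimension $6$ by [BIP], and $d_\infty=0$. So Theorem \ref{one} applies
whatever $\rhobar$ is at $p$, including the cases excluded in [KR].

Next let $K$ be totally real and let $\rhobar$ be odd, meaning that the
invariants of each complex conjugation in $\gbar$ have the dimension $\ell$ of
the flag variety. For each finite $v\in S$ take a nonempty union, defined over
$W$, of components of the generic fibre of the lifting ring, or for $v\mid p$ of
a potentially semistable lifting ring of regular weight. By [BG] we have
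$d_v=\dim G$ for $v\nmid p\infty$ and $d_v=\dim G+[K_v:\Q_p]\ell$ for $v\mid p$.
At infinite places $d_v=\dim G-\ell$. The problem is balanced, so Theorem
\ref{one} gives a geometric lift with one new prime of ramification.

\subsection{An embedding problem}

\begin{cor}
Let $p\geq7$. Every Galois extension $L/\Q$ with group $SL_2(\F_p)$ lies in a
Galois extension with group $SL_2(\Z_p)$ in which, apart from $p$ and the primes
ramified in $L$, at most two primes ramify.
\end{cor}

\pf Let $V$ be the two dimensional representation defined by $L$; it is even.
If $H^2(\Gamma_p,\gbar)\neq0$, there is a nonzero $\Gamma_p$-map
$V\rightarrow V(1)$. It is not an isomorphism, as $\chi^2\neq1$. So $V$ has
constituents $\psi$ and $\psi^{-1}$ with $\psi^2=\chi$. This is impossible,
since $\chi$ maps $\Gamma_p$ onto $\F_p^\times$. Hence the unrestricted
condition at $p$ is smooth. Away from $p$ use the smooth minimal conditions of
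[R2], and apply Theorem \ref{two}. The corresponding lift of $V$ with
determinant one has image $SL_2(\Z_p)$ by Lemma \ref{image}. \epf

\subsection{Fewer primes}\label{open}

We do not prove that one prime always suffices in Theorem \ref{two}. By the
proof of Proposition \ref{step} it does suffice when $r=0$. This includes the
case where $\rho_m$ is rigid, and the case where $n=1$ and $R_S$ is not a power
series ring. In general it would be enough to find $q$ for which the system
(\ref{system}) has a simple zero over $k$. That depends on the constants
$\kappa$ and $\kappa_i$, which measure the interaction of $q$ with itself. They
resemble the spins of prime ideals of [FIMR], and Lemma \ref{cheb} gives no
control over them.

To use no new prime in Theorem \ref{one} one would have to show, at the least,
that $R_S[1/p]\neq0$. For even representations this is predicted by Mazur's
dimension conjecture, an analogue of Leopoldt's conjecture, and it is open; see
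[L].

\section{References}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3mm}

[BG] Bellovin, R., Gee, T., {\it $G$-valued local deformation rings and global
lifts}, Algebra Number Theory 13 (2019), 333--378.

[BIP] B\"ockle, G., Iyengar, A., Pa\v{s}k\={u}nas, V., {\it On local Galois
deformation rings}, Forum Math. Pi 11 (2023), e30.

[Bo] Boston, N., appendix to Mazur, B., Wiles, A., {\it On $p$-adic analytic
families of Galois representations}, Compositio Math. 59 (1986), 231--264.

[DDT] Darmon, H., Diamond, F., Taylor, R., {\it Fermat's last theorem}, in
Elliptic curves, modular forms and Fermat's last theorem (Hong Kong, 1993),
2--140.

[EGPZ] Emerton, M., Gee, T., Pan, L., Zhu, X., {\it Prescribed lifts of
2-dimensional representations}, arXiv:2606.25485.

[FIMR] Friedlander, J., Iwaniec, H., Mazur, B., Rubin, K., {\it The spin of
prime ideals}, Invent. Math. 193 (2013), 697--749.

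[FKP] Fakhruddin, N., Khare, C., Patrikis, S., {\it Relative deformation theory,
relative Selmer groups, and lifting irreducible Galois representations}, Duke
Math. J. 170 (2021), 3505--3599.

[FKR] Fakhruddin, N., Khare, C., Ramakrishna, R., {\it Quantitative level
lowering for Galois representations}, J. London Math. Soc. 103 (2021), 250--287.

[Ki] Kisin, M., {\it Moduli of finite flat group schemes, and modularity}, Ann.
of Math. 170 (2009), 1085--1180.

[KLR] Khare, C., Larsen, M., Ramakrishna, R., {\it Constructing semisimple
$p$-adic Galois representations with prescribed properties}, Amer. J. Math. 127
(2005), 709--734.

[KR] Khare, C., Ramakrishna, R., {\it Finiteness of Selmer groups and
deformation rings}, Invent. Math. 154 (2003), 179--198.

[KW] Khare, C., Wintenberger, J.-P., {\it On Serre's conjecture for
2-dimensional mod $p$ representations of ${\rm Gal}(\overline{\Q}/\Q)$}, Ann. of
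Math. 169 (2009), 229--253.

[L] Luo, Y., {\it Lifting mod $p$ Galois representations over global fields with
prescribed ramification}, arXiv:2612.37126.

[Li] {\it Lifting mod $p$ Galois representations over global fields}, preprint,
arXiv:2612.44356.

[N] Nikoloski, S., {\it Forcing ramification in the relative deformation
method}, arXiv:2410.03903.

[Pa] Patrikis, S., {\it Deformations of Galois representations and exceptional
monodromy, II: raising the level}, Math. Ann. 368 (2017), 1465--1491.

[Po] Poonen, B., {\it Bertini theorems over finite fields}, Ann. of Math. 160
(2004), 1099--1127.

[R1] Ramakrishna, R., {\it Lifting Galois representations}, Invent. Math. 138
(1999), 537--562.

[R2] Ramakrishna, R., {\it Deforming Galois representations and the conjectures
of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

[TW] Taylor, R., Wiles, A., {\it Ring-theoretic properties of certain Hecke
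algebras}, Ann. of Math. 141 (1995), 553--572.

[W] Wiles, A., {\it Modular elliptic curves and Fermat's last theorem}, Ann. of
Math. 141 (1995), 443--551.

\endgroup

\end{document}
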